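# Complemented Lizorkin spaces and a Wiener criterion for Mityagin's extension problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumayer and Unser proved that the Lizorkin space is not complemented in the Schwartz space, so that Lizorkin distributions have no continuous linear choice of representatives. That space belongs to the frequency set $V=\{0\}$. We decide the question for every closed set $V\subset\mathbb R^d$, by a geometric condition on analytic discs. On the line, and for rotation-invariant sets in any dimension, the condition is the uniform divergence of an explicit Wiener-type series built from distances between points. For compact sets these criteria characterize the Whitney extension property. This answers Mityagin's 1961 question on the line in purely metric terms, and in higher dimensions in terms of discs.

## 1. The problem and previous results

Let $\mathcal S=\mathcal S(\mathbb R^d)$, and let $V\subset\mathbb R^d$ be closed and nonempty. Put
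$$\Psi_V=\{f\in\mathcal S:\ \partial^\alpha f|_V=0\text{ for all }\alpha\},\qquad \Phi_V=\{\hat f: f\in\Psi_V\},$$
$$\mathcal P_V=\{u\in\mathcal S':\operatorname{supp}\hat u\subset V\}.$$
The $\Phi_V$ are Samko's Lizorkin-type spaces [Sa], used for Fourier multipliers that degenerate on $V$. The classical Lizorkin space is $\Phi_{\{0\}}$, and $\mathcal P_{\{0\}}$ is the space of polynomials. A *representation operator* is a continuous linear right inverse of the restriction map $\mathcal S'\to\Phi_V'$. Duals carry the strong topology.

Neumayer and Unser [NU, Theorem 1 and Corollary 1] proved that $\mathcal P_{\{0\}}$ and $\Phi_{\{0\}}$ are not complemented, and hence that no representation operator exists for $V=\{0\}$.

A compact set $K$ has the *extension property* if there is a continuous linear extension operator from the space $\mathcal E(K)=\mathcal S/\Psi_K$ of smooth Whitney jets to $C^\infty(\mathbb R^d)$. Multiplying by a cutoff shows that this holds exactly when $\Psi_K$ is complemented in $\mathcal S$. The strongest earlier results on our question are stated in this language.

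* Mityagin [Mi] showed that an interval has the extension property and a point does not. The second fact is equivalent to the theorem of [NU]. He asked for a geometric characterization of the property.
* Tidten [T1] characterized it by the linear topological invariant (DN) of $\mathcal E(K)$. Frerick [Fr] characterized it by interpolation inequalities for smooth functions and by Markov-type inequalities for polynomials.
* Pawłucki and Pleśniak [PP] proved it for sets with polynomial cusps. Frerick, Jordá and Wengenroth [FJW1] characterized geometrically the smaller class of sets with an extension operator *without loss of derivatives*.
* A compact set $K\subset\mathbb R$ is *perfect of class* $\alpha\ge1$ if there is $c\in(0,1)$ such that, for all $x\in K$ and $0<s\le c$, some $y\in K$ satisfies $cs^\alpha\le|y-x|\le s$. Tidten [T2] proved that class $1$ is sufficient and that some finite class is necessary. Goncharov [Go] showed that no class $\alpha>2$ is sufficient.
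* Necessary and sufficient geometric conditions are known for special families, notably the Cantor-type sets of Goncharov and Ural [GU]. They also showed that densities of Hausdorff contents and the growth of Markov factors do not characterize the property.

To my knowledge, no geometric characterization was known for general compact sets, even on the line; see [GU] and [FJW2, §1].

## 2. New results

Write $\langle x\rangle=2+|x|$. Let $B(x,\rho)$ be the open ball in $\mathbb C^d$, and let $V_\delta=\{z\in\mathbb C^d:\operatorname{dist}(z,V)<\delta\}$. An *analytic disc in* $B$ *with centre* $z$ is a map $\gamma:\overline{\mathbb D}\to B$, holomorphic near the closed unit disc, with $\gamma(0)=z$.

**Theorem 1.** For a nonempty closed set $V\subset\mathbb R^d$, the following are equivalent.

* **(a)** $\Phi_V$ is complemented in $\mathcal S$.
* **(b)** $\mathcal P_V$ is complemented in $\mathcal S'$.
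* **(c)** A representation operator $\Phi_V'\to\mathcal S'$ exists.
* **(D)** For every $\eta>0$ there is an integer $N\ge2$ with the following property. If $x\in V$ and $0<\varepsilon\le\langle x\rangle^{-N}$, then every $z\in B(x,\varepsilon)$ is the centre of an analytic disc in $B(x,\varepsilon^{1/N})$ that maps the unit circle into $V_{\varepsilon^2}$, apart from a set of normalized length at most $\eta$.

On the line we evaluate this condition completely. For a nonempty compact set $E\subset\mathbb R$ and $0<\delta<1$, define
$$\nu(E,\delta)=\min\Big\{n\ge1:\ \exists\,x_1,\dots,x_n\in E\text{ with }\prod_{i=1}^n|y-x_i|\le\delta\text{ for all }y\in E\Big\}.$$
Repetitions are allowed. This is the usual covering number, with the minimum of the distances replaced by their product. For $x\in V\subset\mathbb R$, put
$$r_j=\delta^{2^{-j}},\qquad n_j(x,\delta)=\nu\big(V\cap[x-r_j,x+r_j],\delta\big),\qquad W_m(x,\delta)=\sum_{j=1}^m\frac{n_j(x,\delta)}{2^j}.$$
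Taking all $x_i=x$ shows that $1\le n_j\le2^j$.

**Theorem 2 (Wiener criterion).** For a nonempty closed set $V\subset\mathbb R$, the conditions of Theorem 1 hold if and only if
$$w_m:=\inf\big\{W_m(x,\delta):\ x\in V,\ 0<\delta\le\langle x\rangle^{-2^m}\big\}\longrightarrow\infty\quad(m\to\infty).\tag{W}$$
In particular, a compact set $K\subset\mathbb R$ has the extension property if and only if
$$\lim_{m\to\infty}\ \liminf_{\delta\to0}\ \inf_{x\in K}\ \sum_{j=1}^m\frac{n_j(x,\delta)}{2^j}=\infty.\tag{W$'$}$$

**Corollary 3.** Let $\Sigma=-\Sigma\subset\mathbb R$ be closed and nonempty, and let $V=\{x\in\mathbb R^d:|x|\in\Sigma\}$. Then $\Phi_V$ is complemented if and only if $\Sigma$ satisfies (W).

The theorem of [NU] is the case $\Sigma=\{0\}$, where all $n_j=1$ and $w_m<1$.

**Corollary 4.** Let $h:K\to K'$ be a bijection between compact subsets of $\mathbb R$, with $h$ and $h^{-1}$ Hölder continuous. Then $K$ has the extension property if and only if $K'$ does.

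**Corollary 5.** Every compact set $K\subset\mathbb R$ that is perfect of class $2$ has the extension property.

This raises Tidten's exponent from $1$ to $2$, which is optimal by [Go].

For general sets in dimension $d\ge2$, condition (D) is less explicit than (W). Section 6 shows that no criterion invariant under bi-Lipschitz bijections can exist there.

## 3. Notation and tools

For $f\in\mathcal S$, put
$$\|f\|_k=\max_{|\alpha|\le k}\sup_{x\in\mathbb R^d}\langle x\rangle^k|\partial^\alpha f(x)|,\qquad [f]_k=\inf_{g\in\Psi_V}\|f-g\|_k.$$
Define $|f|_k$ like $\|f\|_k$, but with the supremum over $V$. Then $|f|_k\le[f]_k$. We often use that $\langle y\rangle\le2\langle x\rangle$ when $|x-y|\le1$.

For closed $Z\subset\mathbb R^d$ and $0<\varepsilon\le1$, let $\chi_{Z,\varepsilon}$ be a standard smooth cutoff. It equals $1$ where $\operatorname{dist}(\cdot,Z)\le\varepsilon/2$, is supported where $\operatorname{dist}(\cdot,Z)<\varepsilon$, and satisfies $|\partial^\alpha\chi_{Z,\varepsilon}|\le C_\alpha\varepsilon^{-|\alpha|}$ with $C_\alpha$ independent of $Z$ and $\varepsilon$.

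For a ball $B\subset\mathbb C^d$, the relative extremal function is
$$\omega(z;V_\delta,B)=\sup\{u(z):\ u\text{ plurisubharmonic on }B,\ u\le1,\ u\le0\text{ on }V_\delta\cap B\}.$$
We call the functions $u$ in this supremum *competitors*.

We use three published theorems.

**Ohsawa–Takegoshi, for a point** ([OT]; see [De, §3]). Let $B\subset\mathbb C^d$ be a ball of radius at most $1$, let $\varphi$ be plurisubharmonic on $B$, and let $\varphi(z)>-\infty$. There is a holomorphic $F$ on $B$ with $F(z)=e^{\varphi(z)}$ and $\int_B|F|^2e^{-2\varphi}\le C_d$, where $C_d$ depends only on $d$.

**Poletsky** [Po]. If $\phi$ is upper semicontinuous on $B$, then the value at $z$ of its largest plurisubharmonic minorant is the infimum of $\frac1{2\pi}\int_0^{2\pi}\phi(\gamma(e^{it}))\,dt$ over analytic discs $\gamma$ in $B$ with centre $z$.

**Vogt–Wagner** [MV, Chapters 29–30]. A closed subspace $Y$ of a nuclear Fréchet space $X$ is complemented if $X/Y$ has (DN) and $Y$ has $(\Omega)$. For increasing fundamental systems of seminorms, these properties read as follows.

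* (DN): there is $p$ such that for every $q$ there are $r,C$ with $\|\cdot\|_q^2\le C\|\cdot\|_p\|\cdot\|_r$.
* $(\Omega)$: for every $p$ there is $q$ such that for every $k$ there are $C,s$ as follows. If $\|f\|_q\le1$ and $0<\varepsilon\le1$, then some $g$ in the space satisfies $\|f-g\|_p\le C\varepsilon$ and $\|g\|_k\le C\varepsilon^{-s}$.

## 4. Proof of Theorem 1

We introduce two auxiliary conditions. In the first, $A\ge2$ is an integer.

**(P$_A$)** For every $\eta>0$ there is an integer $N\ge2$ such that
$$\omega\big(z;V_{\varepsilon^A},B(x,\varepsilon^{1/N})\big)\le\eta\qquad\text{for all }x\in V,\ 0<\varepsilon\le\langle x\rangle^{-N},\ z\in B(x,\varepsilon).$$

**(I)** For every $\theta\in(0,1)$ there are $r,C$ such that
$$\sup_V|\nabla f|\le C|f|_0^{1-\theta}\|f\|_r^\theta\qquad\text{for all }f\in\mathcal S.$$

Poletsky's theorem, applied to the indicator function of the relatively closed set $B\setminus V_{\varepsilon^2}$, shows that (D) is equivalent to (P$_2$). We prove
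$$\text{(a)}\ \Rightarrow\ (\mathrm P_A)\text{ for all }A\ \Rightarrow\ (\mathrm P_2)\ \Rightarrow\ \text{(I)}\ \Rightarrow\ \text{(a)},$$
and then treat (b) and (c). By the Fourier transform, (a) means that $\Psi_V$ is complemented.

Passing from a splitting problem to plurisubharmonic estimates is in the spirit of Meise, Taylor and Vogt [MTV]. Our use of the Ohsawa–Takegoshi theorem follows Demailly [De]. Step 3 adapts the arguments of Tidten [T1] and Frerick [Fr] to unbounded sets.

### Step 1: (a) implies (P$_A$)

Let $\Lambda$ be a continuous projection of $\mathcal S$ with kernel $\Psi_V$. Then $\Lambda f$ and $f$ have the same derivatives on $V$, and $\|\Lambda f\|_0\le C[f]_p$ for some fixed $p$. Apply the Landau–Kolmogorov inequality to $\Lambda f$. For every $q$ and $\theta\in(0,1)$ we obtain $r,C$ with
$$|\partial^\alpha f(x)|\le C[f]_p^{1-\theta}\|f\|_r^\theta\qquad(x\in V,\ |\alpha|\le q).\tag{1}$$

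Given $A$ and $\eta$, put $b=A(d+p)+1$ and choose an integer $M\ge(b+2)/\eta$. Take $r$ from (1) for $q=2M+2$ and $\theta=1/(M+1)$. Let $N\ge\max(4,p,2r+d)$.

Fix $x\in V$, $0<\varepsilon\le\langle x\rangle^{-N}$ and $z\in B(x,\varepsilon)$. Put $\rho=\varepsilon^{1/N}$, $\delta=\varepsilon^A$ and $B=B(x,\rho)$. Then $\delta\le\rho\le1/\langle x\rangle\le1/2$. Let $u$ be a competitor for $(V_\delta,B)$ with $u(z)>-\infty$. All constants below are independent of $N,x,\varepsilon,z,u$.

The Ohsawa–Takegoshi theorem with $\varphi=M\log(1/\varepsilon)\,u$ gives a holomorphic $F$ on $B$ such that
$$F(z)=\varepsilon^{-Mu(z)},\qquad\int_B|F|^2\le C\varepsilon^{-2M},\qquad\int_{B\cap V_\delta}|F|^2\le C.$$
The mean value inequality and Cauchy's estimates give
$$|\partial^\alpha F|\le C_\alpha\rho^{-d-|\alpha|}\varepsilon^{-M}\ \text{ on }B(x,\rho/2),$$
$$|\partial^\alpha F|\le C_\alpha\delta^{-d-|\alpha|}\ \text{ on }B(x,\rho/2)\cap V_{\delta/2}.$$
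Let $f=\chi_{\{x\},\rho/2}\,F|_{\mathbb R^d}$, extended by zero. On its support, $\langle\cdot\rangle\le2/\rho$. Hence
$$\|f\|_r\le C\rho^{-2r-d}\varepsilon^{-M}\le C\varepsilon^{-M-1},$$
$$[f]_p\le\|\chi_{V,\delta/2}f\|_p\le C\rho^{-p}\delta^{-d-p}\le C\varepsilon^{-b}.$$
By (1), $|\partial^\alpha F(x)|\le C\varepsilon^{-b-1}$ for $|\alpha|\le q$.

Expand $F$ at $x$ along a complex line through $x$ and $z$. We have $|F|\le C\varepsilon^{-M-1}$ on $B(x,\rho/2)$, and
$$\frac{|z-x|}{\rho/2}\le\rho^{N-2}\le\varepsilon^{1/2}\le\frac14.$$
So the terms of degree greater than $q$ contribute at most $C\varepsilon^{-M-1+(q+1)/2}\le C$. Therefore
$$\varepsilon^{-Mu(z)}=F(z)\le C_1\varepsilon^{-b-1}.$$
Since $C_1$ does not depend on $N$, we may also require $2^N\ge C_1$. Then $C_1\le1/\varepsilon$, and $u(z)\le(b+2)/M\le\eta$. This proves (P$_A$).

### Step 2: (P$_2$) implies (I)

Given $\theta$, choose $m\ge1$ with $2^{-m}\le\theta/2$. Put $\eta=\theta/(2m)$, take $N$ from (P$_2$), and let $r=N2^m$. It suffices to show that
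$$\|f\|_r\le1,\quad|f|_0\le a,\quad0<a\le1\quad\Longrightarrow\quad|\nabla f(x)|\le Ca^{1-\theta}\quad(x\in V).$$
Put $\varepsilon_j=a^{2^{-j}}$ for $0\le j\le m$, and $\rho=a^{1/r}=\varepsilon_m^{1/N}$.

If $(2m+1)\rho>1/\langle x\rangle$, then $|\nabla f(x)|\le C\langle x\rangle^{-r}\le Ca$. So assume $(2m+1)\rho\le1/\langle x\rangle$. In particular $a<1$. Define
$$U_j=\bigcup\big\{B(y,\varepsilon_j):\ y\in V,\ |y-x|\le2(m-j)\rho\big\}\subset B(x,1).$$
Let $T$ be the Taylor polynomial of $f$ at $x$ of degree $r-1$. Both $T$ and $\nabla T$ are bounded by a constant on $B(x,1)$. For $y\in V$ with $|y-x|\le2m\rho$, Taylor's formula gives $|T(y)|\le a+C\rho^r\le Ca$. Thus, for a suitable constant $C_2$, the polynomial $Q=T/C_2$ satisfies $|Q|\le1$ on $B(x,1)$ and $|Q|\le a$ on $U_0$. We may assume $Q\ne0$.

We claim that $|Q|\le a_j:=a^{(1-\eta)^j}$ on $U_j$. Suppose this holds for $j-1$. Let $y\in V$ with $|y-x|\le2(m-j)\rho$, and put $B=B(y,\varepsilon_j^{1/N})$. Then $B\subset B(y,\rho)\subset B(x,1)$. Since $\varepsilon_j^2=\varepsilon_{j-1}\le\rho$, we also have $B\cap V_{\varepsilon_j^2}\subset U_{j-1}$. Therefore
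$$u=1+\frac{\log|Q|}{\log(1/a_{j-1})}$$
is a competitor for $(V_{\varepsilon_j^2},B)$. Moreover $\varepsilon_j\le\rho^N\le\langle y\rangle^{-N}$. By (P$_2$), $u\le\eta$ on $B(y,\varepsilon_j)$, which proves the claim.

Finally $U_m=B(x,\varepsilon_m)$, so Cauchy's estimate gives
$$|\nabla f(x)|=|\nabla T(x)|\le Ca^{(1-\eta)^m-2^{-m}}\le Ca^{1-\theta}.$$

### Step 3: (I) implies (a)

First, for all $q$ and $\theta\in(0,1)$ there are $r,C$ with
$$|f|_q\le C|f|_0^{1-\theta}\|f\|_r^\theta.\tag{2}$$
Indeed, choose $\tau\in(0,1)$ with $(1-\tau)^{q+1}\ge1-\theta$, and normalize $\|f\|_r=1$ with $r$ sufficiently large. Apply (I) with exponent $\tau$ successively to $f$ and its derivatives. This gives $|\partial^\alpha f|\le C|f|_0^{(1-\tau)^q}$ on $V$ for $|\alpha|\le q$. Now (2) follows from
$$\langle x\rangle^q|\partial^\alpha f|=|\partial^\alpha f|^{1-\tau}\big(\langle x\rangle^{q/\tau}|\partial^\alpha f|\big)^\tau.$$

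*The quotient $\mathcal S/\Psi_V$ has (DN).* Let $q\ge1$ and $0<\varepsilon\le1$. Taylor's formula at a nearest point of $V$ gives
$$[f]_q\le\|\chi_{V,\varepsilon}f\|_q\le C\varepsilon^{-q}\big(|f|_{4q}+\varepsilon^{3q}\|f\|_{4q}\big).$$
Use (2) with $4q$ and $\theta=1/4$, taking $r\ge4q$. If $\|f\|_r=1$ and $|f|_0\le a\in(0,1]$, the choice $\varepsilon^q=a^{1/4}$ gives $[f]_q\le Ca^{1/2}$. Hence $[f]_q^2\le C|f|_0\|f\|_r$ for all $f$. Taking the infimum over representatives gives $[f]_q^2\le C[f]_0[f]_r$.

*The space $\Psi_V$ has $(\Omega)$, for every closed $V$.* Given $p$, put $q=2p+3$. Let $f\in\Psi_V$ with $\|f\|_q\le1$, and let $0<\varepsilon\le1$. Put $\chi=\chi_{Z,\varepsilon}$, where $Z=V\cup\{|x|\ge2/\varepsilon\}$.

On the support of $\chi$, either $\operatorname{dist}(x,V)<\varepsilon$ or $|x|\ge1/\varepsilon$. By flatness in the first case and decay in the second,
$$\langle x\rangle^{p+1}|\partial^\beta f(x)|\le C\varepsilon^{p+2}\qquad(|\beta|\le p+1).$$
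Thus $\|\chi f\|_{p+1}\le C\varepsilon$. Let $g$ be the convolution of $h=(1-\chi)f$ with a standard mollifier of radius $\varepsilon/4$. Then $g\in C_c^\infty(\mathbb R^d\setminus V)$, and $g$ is supported in $\{|x|\le3/\varepsilon\}$. We obtain
$$\|f-g\|_p\le\|\chi f\|_p+C\varepsilon\|h\|_{p+1}\le C\varepsilon,\qquad\|g\|_k\le C_k\varepsilon^{-2k}.$$
This is $(\Omega)$. The Vogt–Wagner theorem now gives (a).

### Step 4: (a), (b) and (c) are equivalent

The last argument also shows that $C_c^\infty(\mathbb R^d\setminus V)$ is dense in $\Psi_V$. Hence $\mathcal P_V$ is the annihilator of $\Phi_V$, that is, the kernel of the restriction map $\pi:\mathcal S'\to\Phi_V'$.

The adjoint of a projection $\mathcal S\to\Phi_V$ is a representation operator, so (a) implies (c). If $R$ is a representation operator, then $\mathrm{Id}-R\pi$ projects onto $\mathcal P_V$, so (c) implies (b). Finally, $\mathcal S$ is reflexive. The adjoint of a projection onto $\mathcal P_V$ is therefore a continuous projection of $\mathcal S$, and its kernel is $\Phi_V$ by the bipolar theorem. So (b) implies (a). ∎

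## 5. Proof of Theorem 2

The scheme is that of Wiener's classical regularity test, with $\nu$ in place of capacity. We use repeatedly that $r_{j-1}=r_j^2$ and $r_j^{2^j}=\delta$. The sequence $w_m$ is nondecreasing.

### Sufficiency: (W) implies (P$_2$)

Given $\eta$, choose $m$ with $e^{-w_m/12}\le\eta$, and put $N=2^{m+2}$. Let $x\in V$, $0<\varepsilon\le\langle x\rangle^{-N}$ and $\delta=\varepsilon^2$. Then
$$r_1=\varepsilon,\qquad r_{m+3}=\varepsilon^{1/N}\le\tfrac12,\qquad r_{m+1}\le\tfrac1{16},\qquad W_m(x,\delta)\ge w_m.$$
Let $u$ be a competitor for $(V_\delta,B(x,r_{m+3}))$. Replacing $u$ by $\max(u,0)$, assume $u\ge0$. Put $G_j=\max_{|z-x|\le r_j}u(z)$. We show that
$$G_j\le\Big(1-\frac{n_j(x,\delta)}{12\cdot2^j}\Big)G_{j+1}\qquad(1\le j\le m).\tag{3}$$
Since $G_{m+1}\le1$, this gives $G_1\le e^{-w_m/12}\le\eta$, which is (P$_2$).

Fix $j$, and write $E=V\cap[x-r_j,x+r_j]$, $n=\nu(E,\delta)$ and $R=r_{j+1}$. The set $E$ has at least $n$ points, since otherwise listing all of them would contradict the minimality of $n$. Choose Fekete points $x_1,\dots,x_n\in E$, that is, points maximizing $\prod_{i<l}|x_i-x_l|$. Their maximality and the minimality of $n$ give, for each $i$,
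$$\prod_{l\ne i}|x_i-x_l|=\max_{y\in E}\prod_{l\ne i}|y-x_l|>\delta.$$
For $n=1$ the products are empty and equal $1$.

Let $H$ be the union of the closed discs of radius $\delta/2$ about the $x_i$. Then $H\subset V_\delta\cap B(x,R)$, so $u=0$ on $H$. Let $z\in\partial H$, and let $x_i$ be a Fekete point nearest to $z$. Then $|z-x_i|=\delta/2$ and $|z-x_l|\ge|x_i-x_l|/2$ for $l\ne i$. Since $2^{-n}\ge2^{-2^j}\ge\delta$, it follows that
$$\prod_l|z-x_l|\ge2^{-n}\delta^2\ge\delta^3.$$

Consider
$$h(z)=\frac1{3\log(1/\delta)}\sum_{l=1}^n\log\frac{R}{2|z-x_l|},$$
which is harmonic away from the $x_l$. We have just shown that $h\le1$ on $\partial H$. On $|z-x|=R$ we have $|z-x_l|\ge R-R^2\ge R/2$, so $h\le0$. The maximum principle gives
$$u\le G_{j+1}(1-h)\quad\text{on }B(x,R)\setminus H.$$
Now let $|z-x|\le r_j=R^2$ with $z\notin H$. Since $R\le1/16$,
$$\frac{R}{2|z-x_l|}\ge\frac1{4R}\ge R^{-1/2}.$$
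As $\delta=R^{2^{j+1}}$, we get $h(z)\ge n/(12\cdot2^j)$. Together with $u=0$ on $H$, this proves (3).

### Necessity: if (W) fails, then some (P$_A$) fails

Suppose that $w_m$ is bounded. Choose $x_m\in V$ and $\delta_m\le\langle x_m\rangle^{-2^m}$ such that $W_m(x_m,\delta_m)$ is bounded. Then $\delta_m\to0$.

For fixed $j$, the integers $n_j(x_m,\delta_m)$ lie in $[1,2^j]$. Pass to a diagonal subsequence along which, for each $j$, they are eventually equal to a constant $n_j$. Then $\sum_j2^{-j}n_j<\infty$. Fix $k\ge1$ with
$$\sum_{j>k}2^{-j}n_j\le\frac1{24},\tag{4}$$
and put $A=2^{k+1}$. We show that (P$_A$) fails for $\eta=1/10$.

Let $N\ge2$ be arbitrary, and fix $l$ with $2^l\ge2AN$. Take $(x,\delta)=(x_m,\delta_m)$, with $m>l$ in the subsequence so large that $n_j(x,\delta)=n_j$ for $j\le l$. Then $r_l\le\langle x\rangle^{-2}\le1/4$. Put
$$\varepsilon=\delta^{1/A},\qquad B=B(x,\varepsilon^{1/N}).$$
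Since $\varepsilon^{1/N}\le r_l^2$, we have $\varepsilon\le\langle x\rangle^{-N}$. Also, every point of $V_\delta\cap B$ lies within $\delta$ of $V\cap[x-r_l,x+r_l]$.

For $k<j\le l$, let $x_{j,1},\dots,x_{j,n_j}$ be points realizing $n_j(x,\delta)$. Define
$$Q_j(z)=\prod_{i=1}^{n_j}\max\big(|z-x_{j,i}|,c_{j,i}\big),\qquad
c_{j,i}=\begin{cases}r_{j-1}/2&\text{if }|x_{j,i}-x|\le r_{j-1}/2,\\0&\text{otherwise.}\end{cases}$$
Then $\log Q_j$ is subharmonic, and
$$Q_j(x)\ge(r_{j-1}/2)^{n_j}\ge r_j^{3n_j}=\delta^{3n_j2^{-j}}.\tag{5}$$
If $y\in V$ and $r_{j-1}<|y-x|\le r_j$, the truncations have no effect, so $Q_j(y)\le\delta$. If $|y-x|\le r_k$, then $|y-x|^{2^k}\le\delta$. Set
$$Q(z)=|z-x|^{2^k}\prod_{j=k+1}^lQ_j(z).$$
On the disc $|z-x|\le r_l$, this is a product of $L=2^k+\sum_{k<j\le l}n_j$ factors, each $1$-Lipschitz with values in $[0,1]$. So $Q$ is $L$-Lipschitz there, and $Q\le\delta$ on $V\cap[x-r_l,x+r_l]$. The number $L$ does not depend on $m$. For large $m$, therefore,
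$$Q\le1\ \text{ on }B,\qquad Q\le(L+1)\delta\le\delta^{3/4}\ \text{ on }V_\delta\cap B.$$

By (4), (5) and the maximum principle, some $z$ with $|z-x|=\varepsilon/2$ satisfies $\prod_{j=k+1}^lQ_j(z)\ge\delta^{1/8}$. For large $m$,
$$Q(z)\ge2^{-2^k}\delta^{1/2+1/8}\ge\delta^{2/3}.$$
Hence
$$u=1+\frac{4\log Q}{3\log(1/\delta)}$$
is a competitor for $(V_{\varepsilon^A},B)$ with $u(z)\ge1/9$. Since $N$ was arbitrary, (P$_A$) fails. By Step 1 of Section 4, (a) fails.

### Compact sets

If $V=K$ is bounded, (W) clearly implies (W′). Conversely, assume (W′) and let $L>0$. There are $m$ and $\delta_0$ such that $W_m(x,\delta)\ge L$ for all $x\in K$ and $\delta\le\delta_0$. Then $w_{m'}\ge L$ whenever $m'\ge m$ and $2^{-2^{m'}}\le\delta_0$. ∎

## 6. Consequences

### Proof of Corollary 3

By Section 4 and Theorem 2, it suffices to show that $V$ satisfies (I) if and only if $\Sigma$ does.

Suppose that $V$ satisfies (I). For $g\in\mathcal S(\mathbb R)$, put
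$$f(x)=\frac{g(|x|)+g(-|x|)}2+x_1\,\frac{g(|x|)-g(-|x|)}{2|x|}.$$
Both fractions are radial extensions of even Schwartz functions, so $f\in\mathcal S(\mathbb R^d)$. The map $g\mapsto f$ is continuous by the closed graph theorem. Moreover $f(te_1)=g(t)$ and $\sup_V|f|\le\sup_\Sigma|g|$. Thus $\Sigma$ satisfies (I).

Conversely, suppose that $\Sigma$ satisfies (I), and hence (2). Fix $\theta\in(0,1/2)$ and an integer $q\ge1/\theta$. Let $r$ be sufficiently large, $\|f\|_r\le1$, and $\sup_V|f|\le a\in(0,1]$. For a unit vector $v$, put $g_v(t)=f(tv)$. By (2), uniformly in $v$,
$$|g_v^{(k)}(t)|\le Ca^{1-\theta}\qquad(t\in\Sigma,\ k\le2q).\tag{6}$$
Let $x\in V$ and $t=|x|$.

*Case $t\ge a^\theta$.* The radial derivative at $x$ is bounded by (6). Write $x=tv$, and let $v'\perp v$ be a unit vector. The function $s\mapsto f(tv\cos s+tv'\sin s)$ is bounded by $a$, and its derivatives up to order $r$ are bounded by $C$. The Landau–Kolmogorov inequality gives $t|\partial_{v'}f(x)|\le Ca^{1-\theta}$. So $|\nabla f(x)|\le Ca^{1-2\theta}$.

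*Case $t<a^\theta$.* Here $t^q\le a$. Taylor's formula at $t$ and (6) give $|g_v^{(k)}(0)|\le Ca^{1-\theta}$ for all $v$ and $k\le q$. By polarization, $|\partial^\alpha f(0)|\le Ca^{1-\theta}$ for $|\alpha|\le q$. Taylor's formula at $0$ then gives $|\nabla f(x)|\le Ca^{1-\theta}$.

Since $\theta$ is arbitrary, $V$ satisfies (I). ∎

### Proof of Corollary 4

There are an integer $k$ and $c>0$ such that
$$2|h(y)-h(y')|\le|y-y'|^{2^{-k}}\quad\text{whenever }|y-y'|\le c,$$
and likewise for $h^{-1}$. Fix $m$, and take $\delta$ so small that $2r_{m+k}\le c$. For $x\in K$ and $j\le m$, put
$$E=K\cap[x-r_j,x+r_j],\qquad E'=K'\cap[h(x)-r_{j+k},h(x)+r_{j+k}].$$
Then $h(E)\subset E'$.

Let $y_1,\dots,y_n$ realize $\nu(E',\delta)$, and let $x_i$ be a point of $E$ nearest to $h^{-1}(y_i)$. For $y\in E$,
$$|y-x_i|\le2|y-h^{-1}(y_i)|\le|h(y)-y_i|^{2^{-k}}.$$
Repeating each $x_i$ exactly $2^k$ times gives $\nu(E,\delta)\le2^k\nu(E',\delta)$. Hence
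$$W_m^K(x,\delta)\le4^k\,W_{m+k}^{K'}(h(x),\delta).$$
So (W′) passes from $K$ to $K'$. The converse follows by symmetry. ∎

### Proof of Corollary 5

Fix $j\ge1$. We show that $n_j(x,\delta)\ge2^j/(8j)$ for all sufficiently small $\delta$, uniformly in $x\in K$. Then (W′) follows from the divergence of the harmonic series.

We may assume $2^j>8j$. Let $L=2^n$ be the largest power of two not exceeding $2^j/(4j)$. Then $1\le n\le j$ and $L>2^j/(8j)$. Let $c$ be the constant in the definition of class $2$, and assume $r_j\le c/16$. Define $s_0=r_j/2$ and $s_{k+1}=cs_k^2/8$. Then
$$s_k\ge cs_k/8=(cr_j/16)^{2^k}\ge r_j^{2^{k+1}}.$$

We construct points $y_\tau\in K$ indexed by binary words. Put $y_\emptyset=x$. For a word $\tau$ of length $k$, put $y_{\tau0}=y_\tau$ and choose $y_{\tau1}\in K$ with
$$8s_{k+1}\le|y_{\tau1}-y_\tau|\le s_k.$$
All descendants of $y_\tau$ lie within $2s_k$ of it. So the $L$ points of generation $n$ lie in $E=K\cap[x-r_j,x+r_j]$. If the longest common initial segment of two such words has length $k$, the corresponding points are at least $4s_{k+1}$ apart. For each word $\tau$ of length $n$, the product over the other words $\sigma$ of that length therefore satisfies
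$$\prod_{\sigma\ne\tau}|y_\tau-y_\sigma|\ge\prod_{k=0}^{n-1}s_{k+1}^{2^{n-1-k}}\ge r_j^{2nL}\ge\delta^{1/2}.$$

Suppose $\nu(E,\delta)\le L-1$. Adding factors $y-x$ if necessary, we get a monic polynomial $Q$ of degree $L-1$ with $|Q|\le\delta$ on $E$. Lagrange interpolation gives
$$1=\Big|\sum_\tau\frac{Q(y_\tau)}{\prod_{\sigma\ne\tau}(y_\tau-y_\sigma)}\Big|\le L\delta^{1/2}.$$
This is false for small $\delta$. Thus $n_j(x,\delta)\ge L$. ∎

### No bi-Lipschitz invariant criterion exists for $d\ge2$

Let $C\subset\mathbb R$ be a self-similar Cantor set with two separated pieces of ratio $\lambda<2^{-d}$. The product $C^d$ satisfies the geometric condition of [FJW1], so it has the extension property.

Let $K'$ be a self-similar subset of a line in $\mathbb R^d$ with $2^d$ separated pieces of the same ratio. The natural coding gives a bi-Lipschitz bijection $C^d\to K'$. But $K'$ violates (I), because some Schwartz function vanishes on $K'$ and has nonzero gradient there. So Corollary 4, and with it the purely metric form of Theorem 2, is special to dimension one.

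## References

[De] J.-P. Demailly, Regularization of closed positive currents and intersection theory, *J. Algebraic Geom.* 1 (1992).

[Fr] L. Frerick, Extension operators for spaces of infinite differentiable Whitney jets, *J. Reine Angew. Math.* 602 (2007).

[FJW1] L. Frerick, E. Jordá, J. Wengenroth, Whitney extension operators without loss of derivatives, *Rev. Mat. Iberoam.* 32 (2016), 377–390.

[FJW2] L. Frerick, E. Jordá, J. Wengenroth, Extension operators for smooth functions on compact subsets of the reals, arXiv:1611.06808.

[Go] A. Goncharov, Perfect sets of finite class without the extension property, *Studia Math.* 126 (1997).

[GU] A. Goncharov, Z. Ural, Mityagin's extension problem. Progress report, *J. Math. Anal. Appl.* 448 (2017), 357–375.

[Mi] B. S. Mityagin, Approximate dimension and bases in nuclear spaces, *Russian Math. Surveys* 16:4 (1961).

[MTV] R. Meise, B. A. Taylor, D. Vogt, Characterization of the linear partial differential operators with constant coefficients that admit a continuous linear right inverse, *Ann. Inst. Fourier* 40 (1990).

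[MV] R. Meise, D. Vogt, *Introduction to Functional Analysis*, Oxford University Press, 1997.

[NU] S. Neumayer, M. Unser, Explicit representations for Banach subspaces of Lizorkin distributions, arXiv preprint, March 2022.

[OT] T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, *Math. Z.* 195 (1987).

[Po] E. A. Poletsky, Plurisubharmonic functions as solutions of variational problems, *Proc. Sympos. Pure Math.* 52, Part 1 (1991).

[PP] W. Pawłucki, W. Pleśniak, Extension of $C^\infty$ functions from sets with polynomial cusps, *Studia Math.* 88 (1988).

[Sa] S. G. Samko, *Hypersingular Integrals and Their Applications*, Taylor & Francis, 2002.

[T1] M. Tidten, Fortsetzungen von $C^\infty$-Funktionen, welche auf einer abgeschlossenen Menge in $\mathbb R^n$ definiert sind, *Manuscripta Math.* 27 (1979).

[T2] M. Tidten, Kriterien für die Existenz von Ausdehnungsoperatoren zu $\mathcal E(K)$ für kompakte Teilmengen $K$ von $\mathbb R$, *Arch. Math.* 40 (1983).
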